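\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}}
\def\calB{{\mathcal B}}
\def\calD{{\mathcal D}}
\def\calL{{\mathcal L}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}
\def\calS{{\mathcal S}}
\def\calX{{\mathcal X}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title[Autonomous subsets and derived categories]{Autonomous Subsets and the Derived Category of a Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
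We extend the clamping theory of Diveris, Purin and Webb from intervals to arbitrary autonomous subsets of a finite poset. We show that in a connected fractionally Calabi-Yau poset every autonomous subset either is a chain or has a path as its quotient. We also show that every locally finite tree, finite or infinite, with a leaf and finitely many branch vertices is the tree class of an Auslander-Reiten component in the derived category of a lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calP$ be a finite poset and $k$ an arbitrary field. This paper concerns the bounded derived category $D^b(k\calP)$ of the incidence algebra, and the extent to which its Auslander-Reiten theory can be read from the order.

One basic question asks when this category is fractionally Calabi-Yau. Chapoton \cite{Cha} has predicted the property for many families. It has been proved for Tamari lattices \cite{Rog}, for lattices of order ideals of a product of two chains \cite{Got} and for Cambrian lattices \cite{Kle}; see also \cite{CDIM}. A second question asks which trees occur as tree classes of Auslander-Reiten components. Diveris, Purin and Webb \cite{DPW} approached both by means of \textit{clamped intervals}. They showed that part of the Auslander-Reiten quiver of such an interval reappears in that of $\calP$. They deduced that a poset of infinite representation type is not fractionally Calabi-Yau if this part contains a triangle with more than two middle terms. Finally, in \cite[Theorem 4.8]{DPW}, they realized a finite tree as a tree class for a lattice, provided that no two of its branch vertices are adjacent.

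We strengthen all three results. In place of a clamped interval we allow any \textit{autonomous} subset $\calQ$, that is, one whose elements all relate in the same way to each element outside it. Ladkani \cite{Lad2} has computed the Coxeter polynomial in this situation. We work with the derived category itself, which turns out to be glued from two pieces along a single morphism.

Section 2 sets up this decomposition and determines exactly which Auslander-Reiten triangles of $\calQ$ survive in $\calP$.

In Section 3 we prove that if $\calP$ is connected and fractionally Calabi-Yau, then either $\calQ$ is a chain, or collapsing $\calQ$ to a point turns the Hasse diagram of $\calP$ into a path (Theorem~\ref{dichotomy}). There is no hypothesis on the representation type or on the triangles of $\calQ$. In particular, a fractionally Calabi-Yau lattice with a clamped interval that is not a chain consists of that interval together with a chain above it and a chain below it. Both alternatives occur in arbitrarily large examples that are not of Dynkin type. We also settle an example that the criterion of \cite{DPW} could not treat. The proof uses subadditive functions, in the manner of \cite{HPR, Oku, Sch}.

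In Section 4 we remove the restriction on adjacent branch vertices from \cite[Theorem 4.8]{DPW}, and we allow the tree to be infinite, as long as it has only finitely many branch vertices (Theorem~\ref{trees}). The finite case follows quickly from a derived equivalence of Ladkani \cite{Lad1}; the work lies in the infinite case. Components of similar shape were constructed by Crawley-Boevey and Ringel \cite{CR} in the module categories of suitable algebras. Our construction obtains each infinite ray from a triangulated sphere, and is suggested by the $\ZZ A_\infty$ components of Poincar\'e duality spaces \cite{Jor}.

Our reference for Auslander-Reiten triangles and for derived categories of hereditary algebras is \cite{Hap}. We also use Rickard's theorem \cite{Ric} that a tilting complex induces a derived equivalence with its endomorphism ring, and Bondal's theorem \cite{Bon} that the inclusion of the subcategory generated by an exceptional sequence has both adjoints.

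\section{Autonomous subsets}

Representations of $\calP$ are covariant functors to finite dimensional vector spaces. For a convex subset $\calQ$ we write $k_\calQ$ for the constant representation on $\calQ$, extended by zero. Thus $k_x$ is simple, $P_x=k_{[x,\infty)}$ is projective and $I_x=k_{(-\infty,x]}$ is injective. We write $C_n$ for the chain with $n$ elements, $\sqcup$ for disjoint union, and $\calP\oplus\calP'$ for the ordinal sum, in which every element of $\calP$ is less than every element of $\calP'$.

Let $\calD=D^b(\Lambda)$, where $\Lambda$ is a connected finite dimensional algebra of finite global dimension. Then $\calD$ is not a product of two nonzero triangulated categories, and $\calD^{\rm op}$ is a category of the same kind. Put $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$, and call $X$ \textit{exceptional} if $\Hom^*(X,X)=k$. For a finite dimensional graded vector space $V$ we write $V^\vee$ for its dual and put $X\otimes V=\bigoplus_n X[-n]\otimes V^n$.

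Let $\nu$ be the Serre functor and $\tau=\nu[-1]$. We write the Auslander-Reiten triangle ending at an indecomposable object $Z$ as
$$\tau Z\to\theta Z\to Z\to\nu Z.$$
Its last map may be any nonzero morphism annihilated by the radical of $\End(Z)$. An indecomposable $W$ is a summand of $\theta Z$ if and only if $\tau Z$ is a summand of $\theta W$. The function $\dim\Hom^*(Y,-)$ is subadditive on this triangle, and is additive exactly when no shift of $Z$ is a summand of $Y$. Dually, $\dim\Hom^*(-,Y)$ is additive on it exactly when no shift of $\tau Z$ is a summand of $Y$.

A \textit{rank one decomposition} of $\calD$ consists of nonzero thick subcategories $\calA$ and $\calB$ and a morphism $u:E\to F$, with $E\in\calA$ and $F\in\calB$, satisfying two conditions.
\begin{enumerate}
\item[(R1)] $\Hom^*(\calB,\calA)=0$, and every object $Y$ lies in a triangle $\beta Y\to Y\to\pi Y\to\beta Y[1]$ with $\beta Y\in\calB$ and $\pi Y\in\calA$.
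\item[(R2)] For all $M\in\calA$ and $N\in\calB$, the map
$$\Hom^*(F,N)\otimes_k\Hom^*(M,E)\to\Hom^*(M,N),\qquad g\otimes f\mapsto guf,$$
is bijective.
\end{enumerate}
By (R1), $\pi$ is left adjoint to the inclusion of $\calA$ and $\beta$ is right adjoint to the inclusion of $\calB$. The objects $E$ and $F$ are nonzero, since $\calD$ is not a product. Passing to $\calD^{\rm op}$ interchanges $(\calA,E)$ and $(\calB,F)$.

A nonempty subset $\calQ\subseteq\calP$ is \textit{autonomous} if each element outside $\calQ$ is greater than all of $\calQ$, less than all of $\calQ$, or incomparable with all of $\calQ$. Such a subset is convex, and collapsing it to one element $v$ gives a poset $\calP/\calQ$. A closed interval is clamped in the sense of \cite{DPW} precisely when it is autonomous.

\begin{proposition}\label{decomposition}
Let $\calQ$ be a proper autonomous subset of a connected poset $\calP$. Let $\calA\subset D^b(k\calP)$ consist of the complexes with homology supported on $\calQ$, and let $\calB$ be generated by the $P_x$ with $x\notin\calQ$.
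\begin{enumerate}
\item $\calA\simeq D^b(k\calQ)$ and $\calB\simeq D^b(k(\calP-\calQ))$.
\item $\calA$ and $\calB$ form a rank one decomposition with $E=k_\calQ$. If $\calB$ is identified with the subcategory of $D^b(k(\calP/\calQ))$ generated by the $P_x$ with $x\ne v$, then $F$ represents the functor $\Hom^*(k_v,-)$ on $\calB$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Extension by zero from an upper set preserves projectives, and from a lower set it preserves injectives, so both are fully faithful on derived categories. A convex subset is a lower set of an upper set. Hence $D^b(k\calQ)$ embeds in $D^b(k\calP)$, with image $\calA$. The $P_x$ with $x\notin\calQ$ have the same morphisms as the projectives of $\calP-\calQ$, which gives the second equivalence.

(2) As $\Hom^*(P_x,M)$ is the homology of $M$ at $x$, we have $\Hom^*(\calB,\calA)=0$. For $q\in\calQ$, the kernel of $P_q\to P_q^\calQ$ is $k_U$, where $P_q^\calQ$ is the projective $k\calQ$-module at $q$ and $U$ is the upper set of elements greater than all of $\calQ$. This kernel lies in $\calB$. So every $P_x$, and therefore every object, lies in a triangle as in (R1).

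Put $\calS=\calP/\calQ$ and let $\rho:\calP\to\calS$ be the quotient map. The exact functor $\rho^*$ sends $k_v$ to $E$, and for $x\ne v$ it sends $P_x$ to $P_x$ and $I_x$ to $I_x$. It therefore identifies $\calB$ with the subcategory $\calB'$ generated by the $k\calS$-modules $P_x$, $x\ne v$. These form an exceptional sequence, so the inclusion of $\calB'$ has a left adjoint. Let $k_v\to F'$ be the unit, and let $u:E\to F$ be its image under $\rho^*$.

For $N\in\calB'$ form the triangle $k_v\otimes\Hom^*(k_v,N)\to N\to N'$. Since $k_v$ is exceptional, $\Hom^*(k_v,N')=0$, and so $\Hom^*(\nu^{-1}N',k_v)=0$. By (R1) for $\{v\}\subset\calS$ this gives $N'\in\nu\calB'$. Thus $\rho^*N'$ is built from the $I_x$ with $x\notin\calQ$, and $\Hom^*(\calA,\rho^*N')=0$. Consequently $E\otimes\Hom^*(k_v,N)\to\rho^*N$ becomes an isomorphism under $\Hom^*(M,-)$ for every $M\in\calA$. As $\Hom^*(k_v,N)\cong\Hom^*(F',N)$, this is (R2).
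\end{proof}

We next describe the Auslander-Reiten translate in a rank one decomposition.

\begin{lemma}\label{translate}
For $N\in\calB$ and $M\in\calA$ we have
$$\pi\tau N\cong E\otimes\Hom^*(N,F)^\vee\quad\hbox{and}\quad\beta\tau^{-1}M\cong F\otimes\Hom^*(E,M).$$
In the situation of Proposition~\ref{decomposition} we also have $\pi\tau^{-1}M\cong\tau_\calQ^{-1}M$, where $\tau_\calQ$ is the translate of $D^b(k\calQ)$.
\end{lemma}

\begin{proof}
For $M'\in\calA$, Serre duality gives $\Hom^*(M',\nu N)=0$. The triangle (R1) for $\nu N$ and condition (R2) now give
\begin{align*}
\Hom^*(M',\pi\tau N)&\cong\Hom^*(M',\beta\nu N)\\
&\cong\Hom^*(F,\nu N)\otimes\Hom^*(M',E),
\end{align*}
naturally in $M'$. The first formula follows by Yoneda's lemma, and the second is its dual. For the third, both $\pi\nu^{-1}M$ and $\nu_\calQ^{-1}M$ represent the functor $M'\mapsto\Hom(M',M)^\vee$ on $\calA$.
\end{proof}

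\begin{corollary}\label{copying}
Let $\calQ$ be a proper autonomous subset of a connected poset $\calP$, and let $M\in D^b(k\calQ)$ be indecomposable. The Auslander-Reiten triangle of $D^b(k\calQ)$ ending at $M$ is an Auslander-Reiten triangle of $D^b(k\calP)$ if and only if $\Hom^*(M,k_\calQ)=0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{translate} to $\tau_\calQ M$. Since $F\ne0$, we have $\tau^{-1}\tau_\calQ M\cong M$ if and only if $\Hom^*(E,\tau_\calQ M)=0$, that is, if and only if $\Hom^*(M,E)=0$. This proves necessity. When the condition holds, the connecting map of the triangle is a nonzero morphism $M\to\nu M$ annihilated by the radical of $\End(M)$, which proves sufficiency.
\end{proof}

If $\calQ=[a,b]$ then $k_\calQ$ is the injective $k\calQ$-module at $b$, and the condition says that $M$ has homology supported on $[a,b)$. So we recover \cite[Corollary 2.4]{DPW}, together with its converse.

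The following result locates the place where the two pieces meet. It does not require $E$ or $F$ to be exceptional, or even indecomposable.

\begin{proposition}\label{summand}
In a rank one decomposition, $E$ is a direct summand of $\theta F'$ for every indecomposable summand $F'$ of $F$. Dually, $F$ is a direct summand of $\theta\tau^{-1}E'$ for every indecomposable summand $E'$ of $E$.
\end{proposition}

\begin{proof}
Put $Y=\theta F'$, and let $g:Y\to F'$ and $i:\beta Y\to Y$ be the given maps. Put $W=\Hom^*(F,F')$ and $W'=\Hom^*(F,\beta Y)$, and let $\phi:W'\to W$ be induced by $gi$. Call a morphism an $\calA$-isomorphism if it becomes invertible under $\Hom^*(M,-)$ for all $M\in\calA$.

By (R2), the evaluation maps $\epsilon:E\otimes W\to F'$ and $\epsilon':E\otimes W'\to\beta Y$ are $\calA$-isomorphisms. So is $g$, because $\Hom^*(\calA,\tau F')=0$. Hence $\epsilon=g\tilde\epsilon$ for a unique $\tilde\epsilon:E\otimes W\to Y$, which is again an $\calA$-isomorphism. Composing with $g$ shows that $\tilde\epsilon(1\otimes\phi)=i\epsilon'$. We obtain a morphism of triangles
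$$\begin{array}{ccccc}
E\otimes W'&\xrightarrow{\ 1\otimes\phi\ }&E\otimes W&\xrightarrow{\ c\ }&C\\
\downarrow{\scriptstyle\epsilon'}&&\downarrow{\scriptstyle\tilde\epsilon}&&\downarrow{\scriptstyle\gamma}\\
\beta Y&\xrightarrow{\ \ i\ \ }&Y&\longrightarrow&\pi Y.
\end{array}$$
Here $\gamma$ is an $\calA$-isomorphism between objects of $\calA$, so it is an isomorphism.

Let $h\in W$ be a projection $F\to F'$. Since $g$ is not a split epimorphism, $h$ is not in the image of $\phi$. Choose $\lambda:W\to k$ of degree zero with $\lambda\phi=0$ and $\lambda(h)=1$. Then $1\otimes\lambda$ factors through $c$, so $c(1\otimes h):E\to C$ is a split monomorphism. By the diagram, so is $\tilde\epsilon(1\otimes h):E\to Y$.
\end{proof}

\section{Obstructions to being fractionally Calabi-Yau}

A poset is \textit{fractionally Calabi-Yau} if $\nu^n\cong[m]$ on its derived category for some $n\ge1$ and $m\in\ZZ$. For example $\nu^{n+1}\cong[n-1]$ for $C_n$, and on taking tensor products one sees that all products of chains have the property (see \cite{HI}). We need only a weaker condition. Call an indecomposable object $Z$ \textit{periodic} if $\tau^nZ\cong Z[m]$ for some $n\ge1$ and $m\in\ZZ$. In that case $\tau^n[-m]$ permutes the finitely many neighbors of $Z$, so that every object in the Auslander-Reiten component of $Z$ is periodic.

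We call $(\calB,F)$ an \textit{arm} of length $l$ if $\calB$ is generated by a sequence
$$F_{l-1}\to\cdots\to F_1\to F_0=F$$
such that $\Hom^*(F_i,F_j)$ is zero for $i<j$, and for $i\ge j$ is one-dimensional and spanned by the composite. We call $(\calA,E)$ a \textit{coarm} if it is an arm in $\calD^{\rm op}$.

\begin{theorem}\label{arm}
Suppose that $\calD$ has a rank one decomposition in which some indecomposable summand of $E$ is periodic. Then $(\calB,F)$ is an arm or $(\calA,E)$ is a coarm.
\end{theorem}

\begin{proof}
By Proposition~\ref{summand}, all indecomposable summands of $E\oplus F$ lie in one component. So there is an $n\ge1$ such that $\tau^n$ fixes each of them up to shift. Put
$$d(Y)=\sum_{j=0}^{n-1}\dim\Hom^*(\tau^j(E\oplus F),Y).$$
This function is invariant under $\tau$ and the shift, and $d(\theta Z)\le2d(Z)$ for all indecomposable $Z$. The inequality is strict when $Z$ is a summand of $E\oplus F$. Passing to $\calD^{\rm op}$ if necessary, we may assume that $d(F)\le d(E)$. We show that $(\calB,F)$ is then an arm.

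\textit{Step 1: the objects $F_j$.} For each indecomposable summand $F'$ of $F$, Proposition~\ref{summand} gives $d(F)\le d(E)\le d(\theta F')<2d(F')$. Hence $F_0=F$ is indecomposable, and $\theta F_0=E\oplus F_1$ with $d(F_1)<d(F_0)$.

Suppose that $F_j$ is a nonzero summand of $\theta F_{j-1}$ with $d(F_j)<d(F_{j-1})$. For every indecomposable summand $Z$ of $F_j$, the object $\tau F_{j-1}$ is a summand of $\theta Z$, so $d(F_{j-1})\le2d(Z)$. Therefore $F_j$ is indecomposable and $d(F_j)>0$. Writing $\theta F_j=\tau F_{j-1}\oplus F_{j+1}$, we get $d(F_{j+1})\le2d(F_j)-d(F_{j-1})<d(F_j)$. The process must stop, say with $F_l=0$. We have found indecomposable objects with
\begin{equation}\label{meshes}
\theta F_0=E\oplus F_1,\qquad\theta F_j=\tau F_{j-1}\oplus F_{j+1}\quad(1\le j<l).
\end{equation}
The values $d(F_j)$ are strictly decreasing, so no $F_i$ is a shift of another.

\textit{Step 2: $\Hom^*(F_j,E)=0$ for all $j$.} We claim that for $0\le a<m<l$ the object $Z=\tau^{-a}F_m$ is not a shift of a summand of $E$. If it were, Proposition~\ref{summand} would make a shift of $F$ a summand of
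\begin{equation}\label{wing}
\theta\tau^{-1}Z=\tau^{-a}F_{m-1}\oplus\tau^{-a-1}F_{m+1}.
\end{equation}
Comparing values of $d$ gives $m=1$ and $a=0$, so that $F_1\in\calA$. By Lemma~\ref{translate},
$$E\oplus F_1\cong\pi\theta F\cong\pi\tau F\cong E\otimes\Hom^*(F,F)^\vee.$$
Thus $d(E)$ divides $d(F_1)$. This is impossible, since $0<d(F_1)<d(E)$.

It follows that $\delta=\dim\Hom^*(-,E)$ is additive on the triangles starting at these objects $Z$. Fix $1\le j<l$. By \eqref{wing}, the number
$$\delta(\tau^{-a}F_{j+a-1})-\delta(\tau^{-a}F_{j+a})$$
is the same for all $0\le a\le l-j$. It is nonnegative for $a=l-j$, because $F_l=0$. Hence $\delta(F_j)\le\delta(F_{j-1})$. Since $\delta(F_0)=0$, Step 2 follows.

\textit{Step 3: $F_j\in\calB$ and $\dim\Hom^*(F_j,F)=1$.} Suppose inductively that $F_0,\ldots,F_j\in\calB$. Then $\pi\theta F_j\cong\pi\tau F_j\cong E\otimes\Hom^*(F_j,F)^\vee$, and $\pi F_{j+1}$ is a summand of this object. But $\Hom^*(\pi F_{j+1},E)=\Hom^*(F_{j+1},E)=0$. So $\pi F_{j+1}=0$, that is, $F_{j+1}\in\calB$. Applying $\pi$ to \eqref{meshes} now gives $E\cong\pi\tau F_0\cong\cdots\cong\pi\tau F_{l-1}$. By Lemma~\ref{translate} and the Krull-Schmidt theorem, each $\Hom^*(F_j,F)$ has dimension 1.

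\textit{Step 4: the morphisms.} Put $h(i,j)=\dim\Hom^*(F_i,F_j)$ and $h(-1,i)=0$. Recall that $\Hom^*(F_i,E)=0$ and $\dim\Hom^*(F_i,\tau F_j)=h(j,i)$. Additivity of $\dim\Hom^*(F_i,-)$ on \eqref{meshes} gives
\begin{equation}\label{recursion}
h(j-1,i)+h(i,j+1)=h(j,i)+h(i,j)\qquad(0\le i,j<l,\ i\ne j).
\end{equation}
We prove by induction on $j$ that $h(i,j)=1$ and $h(j-1,i)=0$ for $j\le i<l$. The case $j=0$ is Step 3.

Assume the statement for $j$. Then $F_j$ is exceptional, so $\Hom^*(F_j,\theta F_j)=0$ and $h(j,j+1)=0$. For $j<m<l$, equation \eqref{recursion} for the pair $(j,m)$ reads $1+h(j,m+1)=1+h(j,m)$. Hence $h(j,i)=0$ for all $i>j$. Equation \eqref{recursion} for the pair $(i,j)$ then gives $h(i,j+1)=1$ for $j<i<l$, completing the induction.

For $i>j$, the functor $\Hom^*(F_i,-)$ vanishes on $\tau F_j$ and on the first summand of $\theta F_j$. So the irreducible map $F_{j+1}\to F_j$ induces an isomorphism $\Hom^*(F_i,F_{j+1})\to\Hom^*(F_i,F_j)$. The morphisms between the $F_j$ are therefore as required.

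\textit{Step 5: generation.} Let $\calB_0$ be generated by the $F_j$, and let $\calB_1$ consist of the $N\in\calB$ with $\Hom^*(N,\calB_0)=0$. The $F_j$ form an exceptional sequence, so $\calB_0$ and $\calB_1$ generate $\calB$.

Let $N\in\calB_1$. By \eqref{meshes} and induction, each $\tau F_j$ lies in the subcategory generated by $E$ and $\calB_0$. Hence $\Hom^*(N,\tau F_j)=0$, and so $\Hom^*(F_j,N)=0$. Then (R2) gives $\Hom^*(\calA,N)=0$. Thus $\calB_1$ is orthogonal on both sides to $\calA$ and to $\calB_0$. As $\calD$ is not a product, $\calB_1=0$.
\end{proof}

To translate this into combinatorics we use the Euler form $\chi$ on the Grothendieck group, and its symmetrization $(X,Y)=\chi(X,Y)+\chi(Y,X)$. For a poset, $(P_x,P_x)=2$. For $x\ne y$, the number $(P_x,P_y)$ is 1 if $x$ and $y$ are comparable and is 0 otherwise. We call a poset a \textit{path} if the underlying graph of its Hasse diagram is a path.

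\begin{lemma}\label{path}
If the Grothendieck group of a poset $\calS$, with its symmetric form, is isometric to the root lattice $A_n$, then $\calS$ is a path.
\end{lemma}

\begin{proof}
The classes of the $P_x$ form a basis consisting of roots $e_i-e_j$, so they are the edges of a tree on $n+1$ points. Two elements are comparable exactly when their edges meet. Thus the comparability graph of $\calS$ is the line graph of a tree. It is connected, no vertex has three pairwise nonadjacent neighbors, and the vertices of any cycle are pairwise adjacent.

The last property shows that the Hasse diagram has no cycle. If $x$ had three neighbors in the Hasse diagram then, up to duality, two of them would be upper covers $y,y'$. Call the third $z$. If $z>x$, then $y,y',z$ are pairwise incomparable. If $z<x$, then $z,y,x,y'$ is a cycle in the comparability graph in which $y$ and $y'$ are not adjacent. Both cases are impossible.
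\end{proof}

\begin{theorem}\label{dichotomy}
Let $\calQ$ be a proper autonomous subset of a connected poset $\calP$, and suppose that $\calQ$ is not a chain. Assume that $\calP$ is fractionally Calabi-Yau, or merely that some indecomposable summand of $k_\calQ$ is periodic in $D^b(k\calP)$. Then
\begin{enumerate}
\item $\calP/\calQ$ is a path and $\calP-\calQ$ is connected;
\item $\calP$ is derived equivalent to $\{f\}\oplus(\calQ\sqcup C_{l-1})$, where $l=|\calP-\calQ|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{arm} to the decomposition of Proposition~\ref{decomposition}.

Suppose first that $(\calA,E)$ is a coarm $E=E_0\to\cdots\to E_{m-1}$. The Grothendieck group of $\{f\}\oplus\calQ$ has basis $P_f,E_0,\ldots,E_{m-1}$. Since $\Rad P_f=E$, we have $(P_f,E_j)=\chi(E_j,E)$, which is 1 for $j=0$ and is 0 otherwise. So $E_j\mapsto e_0-e_{j+1}$, $P_f\mapsto e_{m+1}-e_1$ is an isometry onto $A_{m+1}$. By Lemma~\ref{path}, $\{f\}\oplus\calQ$ is a path, and so $\calQ$ is a disjoint union of at most two chains. As $E=k_\calQ$ is indecomposable, $\calQ$ is a chain, contrary to hypothesis.

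Hence $(\calB,F)$ is an arm, and its length is the rank $l$ of $K_0(\calB)$. The assignment $F_j\mapsto e_0-e_{j+1}$ identifies $K_0(\calB)$ with $A_l$, so $\calP-\calQ$ is connected by Lemma~\ref{path}. In the Grothendieck group of $\calP/\calQ$ we have $(k_v,F_j)=\chi(F,F_j)$. Sending $k_v$ to $e_{l+1}-e_1$ identifies this group with $A_{l+1}$. This proves (1).

The $P_q^\calQ$ and the $F_j$ generate $D^b(k\calP)$, and $\Hom^*(F_j,P_q^\calQ)=0$. By (R2), $\Hom^*(P_q^\calQ,F_j)$ is zero for $j>0$, and for $j=0$ it is spanned by the composite $P_q^\calQ\hookrightarrow E\to F$. So the direct sum of these objects is a tilting complex, and its summands have the same morphisms as the projectives of $\{f\}\oplus(\calQ\sqcup C_{l-1})$. This proves (2).
\end{proof}

A path with a least and a greatest element is a chain, so the theorem takes a particularly simple form for lattices.

\begin{corollary}\label{bounded}
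Let $\calP$ be a fractionally Calabi-Yau poset with a least and a greatest element. If $\calQ$ is a clamped interval, or any autonomous subset, then either $\calQ$ is a chain or $\calP=C_a\oplus\calQ\oplus C_b$ for some $a,b\ge0$.
\end{corollary}

A poset with at least four elements is \textit{prime} if its only autonomous subsets are itself and its points. A poset is \textit{series-parallel} if it is built from points by disjoint unions and ordinal sums. Such a poset has no prime subposet. Gallai's theorem \cite{Gal} says that a poset with more than one element is disconnected, or is an ordinal sum, or is obtained by substituting posets for the elements of a prime poset.

\begin{corollary}\label{structure}
Let $\calP$ be a connected fractionally Calabi-Yau poset that is not derived equivalent to a Dynkin quiver. Then $\calP$ has an autonomous subset $\calQ$, possibly $\calP$ itself, such that $\calP/\calQ$ is a path and $\calQ$ is obtained by substituting chains for the elements of a prime poset.

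In particular, a connected series-parallel poset is fractionally Calabi-Yau if and only if it is derived equivalent to a Dynkin quiver.
\end{corollary}

\begin{proof}
Let $\calQ$ be minimal among the autonomous subsets that are not chains. By Theorem~\ref{dichotomy}, $\calP/\calQ$ is a path. Every proper autonomous subset of $\calQ$ is autonomous in $\calP$, and so is a chain. By Gallai's theorem, either $\calQ$ has the stated form or it is a disjoint union of two chains. In the second case Theorem~\ref{dichotomy}(2) makes $k\calP$ derived equivalent to the path algebra of a star. This cannot happen, since a path algebra is fractionally Calabi-Yau exactly when its quiver is Dynkin.
\end{proof}

The last statement extends \cite[Corollary 4.5]{DPW}, because posets obtained by iterated clamping are series-parallel.

\begin{example}
It is noted in \cite[Example 3.2]{DPW} that the criterion given there says nothing about $\calQ=C_2\times C_5$. We show that this poset is never a proper autonomous subset of a connected fractionally Calabi-Yau poset $\calP$. By Theorem~\ref{dichotomy} we may assume that $\calP=\{f\}\oplus(\calQ\sqcup C_{l-1})$.

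Let $R(\calP)$ be the radical of the symmetric form over $\mathbb Q$. It is the fixed space of the Coxeter transformation, which is an isometry of $\chi$ of finite order. So $\chi$ is nondegenerate on $R(\calP)$. It is also alternating there, and hence $\dim R(\calP)$ is even. For the same reason $\dim R(\calQ)$ is even.

In the basis of projectives, $R(\calQ)$ contains the vector $w$ with coefficients $(1,1,0,-1,-1)$ on $\{1\}\times C_5$ and $(0,-1,-1,0,1)$ on $\{2\}\times C_5$. These coefficients have sum $-1$. Let $c\in R(\calP)$. Pairing $c$ with $w$ gives $c_f=0$. Pairing it with $P_y$ for $y\in C_{l-1}$ then gives $c_y+\sum_{z\in C_{l-1}}c_z=0$, so all these $c_y$ vanish. It follows that $R(\calP)$ is the hyperplane in $R(\calQ)$ on which the sum of the coefficients is zero. Thus $\dim R(\calP)$ is odd, a contradiction.
\end{example}

\begin{example}
Neither alternative in Corollary~\ref{bounded} can be dropped, even if we exclude Dynkin types and finitely many other posets. Let $n\ge3$, and let $\calQ$ be the complement of the diagonal in $G=C_n\times C_n$. We claim that $G$ is derived equivalent to $\calQ\oplus C_n$.

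Put $X_i=k_{(i,i)}[i-n]$. By the K\"unneth formula, $\Hom^*(X_i,X_j)$ is $k$ in degree $j-i$ when $j-i\in\{0,1\}$, and is zero otherwise. Put $H_n=X_n=P_{(n,n)}$, and define $H_i$ by a nonsplit triangle $H_{i+1}\to H_i\to X_i\to H_{i+1}[1]$. The long exact sequences show that the $H_i$ have the same graded morphisms as the projectives of $C_n$.

Let $x\in\calQ$. Then $\Hom^*(P_x,H_i)=0$. For $i<n$ the object $\nu X_i$ is a shift of $X_{i+1}$, so $\Hom^*(X_i,P_x)=0$. Hence restriction gives $\Hom^*(H_i,P_x)\cong\Hom^*(P_{(n,n)},P_x)=k$ for all $i$. The $H_i$ and these $P_x$ generate all the simple modules, so they form a tilting complex, and the claim follows.

By \cite{Lad1}, $\calX\oplus C_1$ and $C_1\oplus\calX$ are derived equivalent for every poset $\calX$. Thus $C_1\oplus\calQ\oplus C_{n-1}$ is fractionally Calabi-Yau of dimension $2(n-1)/(n+1)\ge1$, and so is not of Dynkin type. It has the proper clamped interval $C_1\oplus\calQ\oplus C_1$, which is not a chain. It also has the clamped interval $C_{n-1}$, whose quotient is not a path.
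\end{example}

These results do not classify the fractionally Calabi-Yau posets, since they say nothing about prime posets. We have also not been able to decide whether, for a fixed element of a fixed poset, only finitely many chains can be substituted for it so as to give a fractionally Calabi-Yau poset that is not of Dynkin type.

\section{Lattices with a given tree class}

A lattice $\calL$ has a largest indecomposable projective module, namely $k_\calL$. We now prescribe the shape of its Auslander-Reiten component in $D^b(k\calL)$. The tree class of this component is necessarily locally finite. Also $\theta k_\calL=\Rad k_\calL$ is indecomposable when $|\calL|>1$, so $k_\calL$ corresponds to a leaf.

Throughout this section, $T$ is a locally finite tree with finitely many \textit{branch vertices}, meaning vertices of valence at least 3. We fix a leaf $p$, with neighbor $r$. Choose a finite subtree $T_0$ that contains $p$, $r$ and the branch vertices, and whose complement is a disjoint union of infinite rays. When $T=A_\infty$ we take $T_0=\{p,r\}$. The first vertex of each ray will be called a \textit{tip}, and $T_1$ denotes $T_0$ together with the tips.

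Order $T_1$ by declaring $x\le y$ when $x$ lies on the path from $r$ to $y$. For $x\ne r$ let $x^-$ be the element covered by $x$. Let $\Sigma$ be the poset of nonempty proper subsets of $\{1,2,3,4\}$, which is the face poset of a 2-sphere. We form a poset $\calX$ by substituting a copy $\Sigma_t$ of $\Sigma$ for each tip $t$ of $T_1$, and we put
$$\calL=(\calX-\{p\})\oplus\{\omega\}.$$

\begin{lemma}\label{lattice}
The poset $\calL$ is a lattice, and there is an equivalence $D^b(k\calL)\simeq D^b(k\calX)$ that takes $k_\calL$ to $P_p$.
\end{lemma}

\begin{proof}
Put $\calX'=\calX-\{p\}$. Two elements of the same $\Sigma_t$ have a meet in $\calX'$, namely their intersection if this is nonempty and $t^-$ otherwise. Any other pair has the same meet as its image in $T_1$. So $\calL$ is a finite meet-semilattice with a greatest element, and hence a lattice.

The equivalence is an instance of those in \cite{Lad1}, and we give it explicitly. Regard the projective $k\calX'$-modules $P'_x$ as $k\calL$-modules. Since $k_\calL=P_r=I_\omega$, we have $\Hom^*(P'_x,k_\calL)=0$, while $\Hom^*(k_\calL,P'_x)$ is $k$ for $x=r$ and is zero otherwise. Together with $k_\calL$, the $P'_x$ generate all the simple modules. They therefore form a tilting module whose summands have the same morphisms as the projectives of $\calX$, with $k_\calL$ in the place of $P_p$.
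\end{proof}

\begin{lemma}\label{sphere}
In $D^b(k\Sigma)$ we have $\Hom^*(k_\Sigma,k_\Sigma)=k\oplus k[-2]$ and $\nu k_\Sigma\cong k_\Sigma[2]$.
\end{lemma}

\begin{proof}
Consider the complex $\bigoplus_{|S|=3}P_S\to\bigoplus_{|S|=2}P_S\to\bigoplus_{|S|=1}P_S$ with the simplicial boundary maps. Its value at a face $S'$ is the chain complex of the simplex $S'$, so it resolves $k_\Sigma$. Applying $\Hom(-,k_\Sigma)$ gives the cochain complex of the sphere. Applying $\nu$ gives a complex whose value at $S'$ is the quotient of the chain complex of the sphere by the faces not containing $S'$. This quotient has one-dimensional homology, spanned by the image of the fundamental class.
\end{proof}

From now on we work in $D^b(k\calX)$. Put $Z_x=P_x$ for $x\in T_0$, and put $Z_t=k_{\Sigma_t}$ for each tip $t$. The first are exceptional and the second are not.

\begin{proposition}\label{triangles}
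\begin{enumerate}
\item For $x\in T_0$ we have
$$\theta Z_x\cong\tau Z_{x^-}\oplus\bigoplus_{c^-=x}Z_c,$$
where the first summand is omitted if $x=r$. The summands are pairwise nonisomorphic.
\item For each tip $t$ there is a triangle
$$Z_{t^-}\oplus Z_{t^-}[-2]\to\tau^{-1}Z_t\to Z_t[-1]\to.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The elements comparable with $x$ form a convex set. Let $N$ be its constant module. The nonzero map $P_x\to I_x$ factors as an injection $P_x\to N$ with cokernel $I_x/\Soc I_x$, followed by a surjection $N\to I_x$ with kernel $\Rad P_x$. The composite $\Rad P_x\to N\to I_x/\Soc I_x$ is zero, so the octahedral axiom gives
$$\theta P_x\cong(I_x/\Soc I_x)[-1]\oplus\Rad P_x.$$
Here $I_x/\Soc I_x=I_{x^-}=\nu P_{x^-}$, and $\Rad P_x$ is the direct sum of the $Z_c$. These summands have disjoint supports.

(2) The subset $\Sigma_t$ is autonomous. In $\calX/\Sigma_t$ the module $k_t$ is projective, and each $P_x$ with $x\ne t$ takes the same value at $t$ as at $t^-$. So Proposition~\ref{decomposition} gives a rank one decomposition with $E=Z_t$ and $F=Z_{t^-}$. Now apply Lemmas~\ref{translate} and~\ref{sphere}.
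\end{proof}

Call an object $Y$ \textit{positive} if $\Hom(P_x[n],Y)=0$ for all $x\in T_0$ and $n\ge1$. Modules are positive, and the positive objects are closed under extensions and under $[-1]$.

\begin{lemma}\label{positive}
Suppose that $T$ is infinite.
\begin{enumerate}
\item If $x\in T_0$ and $\tau^eP_x\cong P_x$, then $e=0$.
\item The object $\tau^{-m}Z_y$ is positive for all $y\in T_1$ and $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1), together with the following statement:
\begin{equation}\label{no-return}
\tau^{-m}P_y\not\cong P_x[n]\qquad(x,y\in T_0,\ m\ge0,\ n\ge1).
\end{equation}

Suppose that $T\ne A_\infty$. If some $P_x$ with $x\in T_0$ were periodic, then so would be $Z_t$ for a tip $t$. By Theorem~\ref{dichotomy}, $\calX/\Sigma_t$ would be a path. Then $t$ would be the only tip and $T_1$ would be a path, forcing $T=A_\infty$. So no such $P_x$ is periodic, which gives (1).

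By Proposition~\ref{triangles}(1), the $\tau$-orbits of the $P_x$ with $x\in T_0$ form a connected component $\Gamma$ of the full subquiver on the exceptional objects. If \eqref{no-return} failed, then $[n]$ would preserve $\Gamma$ and permute its finitely many $\tau$-orbits. Then $P_x[cn]\cong\tau^eP_x$ for some $c\ge1$ and some $e$. Here $e\ne0$, because no nonzero object is isomorphic to a proper shift of itself. Thus $P_x$ would be periodic, which we have excluded.

Suppose now that $T=A_\infty$. Then $\calL$ is the product of four copies of $C_2$. So $\nu^3\cong[4]$, that is, $\tau^3\cong[1]$, and (1) follows. An isomorphism $\tau^{-m}P_y\cong P_x[n]$ forces $x=y$, since $\theta P_p$ has one summand and $\theta P_r$ has two. It then gives $\tau^{-m-3n}P_x\cong P_x$, contrary to (1).

We prove (2) by induction on $m$, the case $m=0$ being clear. Assume it for $m$. For a tip $t$, Proposition~\ref{triangles}(2) shows that $\tau^{-m-1}Z_t$ is positive. We treat the vertices $y\in T_0$ in order of decreasing distance from $r$. The middle term
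$$\theta\tau^{-m-1}Z_y=\tau^{-m}Z_{y^-}\oplus\bigoplus_{c^-=y}\tau^{-m-1}Z_c$$
is then already known to be positive. By \eqref{no-return}, a morphism $P_x[n]\to\tau^{-m-1}Z_y$ with $n\ge1$ is not an isomorphism. It therefore factors through this middle term, and so it is zero.
\end{proof}

We can now show that the component continues beyond each tip without ever branching.

\begin{proposition}\label{ray}
Let $t$ be a tip. There are indecomposable objects $Y_0=Z_{t^-}$, $Y_1=\tau^{-1}Z_t$, $Y_2,Y_3,\ldots$ such that for every $j\ge1$
$$\theta\tau^{-1}Y_j\cong\tau^{-1}Y_{j-1}\oplus Y_{j+1},$$
and the two summands are not isomorphic.
\end{proposition}

\begin{proof}
Write $E=Z_t$ and $F=Z_{t^-}$. By Proposition~\ref{triangles}(1) there is an irreducible map $f_0:F\to\tau^{-1}E$. Let $K$ be its cone. Since $\Hom^*(F,E)=0$, Proposition~\ref{triangles}(2) shows that $\Hom(F,\tau^{-1}E)$ is one-dimensional. So, up to a scalar, $f_0$ is the first component of the first map in that triangle. The octahedral axiom gives a triangle $F[-2]\to K\to E[-1]\to$. By Lemma~\ref{positive}, $\tau^{-m}K[1]$ is positive, and hence
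\begin{equation}\label{vanishing}
\Hom(F,\tau^{-m}K[i])=0\qquad(m\ge0,\ i\le0).
\end{equation}

We construct inductively indecomposable objects $Y_j$ and irreducible maps $f_{j-1}:Y_{j-1}\to Y_j$ with cone $\tau^{-(j-1)}K$, such that
\begin{equation}\label{front}
\dim\Hom(F,Y_j)=1\quad\hbox{and}\quad\Hom(F,\tau Y_j)=0.
\end{equation}
This has been done for $j=1$. Given $Y_j$ and $f_{j-1}$, we may write the Auslander-Reiten triangle starting at $Y_j$ as
$$Y_j\to\tau^{-1}Y_{j-1}\oplus Y_{j+1}\to\tau^{-1}Y_j\to,$$
where the second map has first component $\tau^{-1}f_{j-1}$. Let $f_j:Y_j\to Y_{j+1}$ be the second component of the first map. By the octahedral axiom, $f_j$ has the same cone as $\tau^{-1}f_{j-1}$, namely $\tau^{-j}K$. By \eqref{vanishing}, both $f_j$ and $\tau f_j$ become isomorphisms under $\Hom(F,-)$. So \eqref{front} holds for $Y_{j+1}$, and in particular $Y_{j+1}\ne0$.

If $W$ is an indecomposable summand of $Y_{j+1}$, then $Y_j$ is a summand of $\theta W$. Since $\Hom(F,\tau W)=0$, we get
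$$1\le\dim\Hom(F,\theta W)\le\dim\Hom(F,W).$$
As $\dim\Hom(F,Y_{j+1})=1$, there is only one such summand. Thus $Y_{j+1}$ is indecomposable and $f_j$ is irreducible. Finally $\Hom(F,\tau Y_{j+1})=0$ while $\Hom(F,Y_{j-1})\ne0$, so $Y_{j+1}\not\cong\tau^{-1}Y_{j-1}$.
\end{proof}

A \textit{slice} of $\ZZ T$ is a connected full subquiver that meets each $\tau$-orbit once. Following \cite{DPW}, the \textit{wing} of a vertex is the union of the slices through it.

\begin{theorem}\label{trees}
Let $T$ be a locally finite tree, finite or infinite, with finitely many branch vertices, and let $p$ be any leaf of $T$. There is a finite lattice $\calL$ such that
\begin{enumerate}
\item the Auslander-Reiten component of $D^b(k\calL)$ containing $k_\calL$ is isomorphic to $\ZZ T$;
\item $k_\calL$ lies in the $\tau$-orbit corresponding to $p$;
\item if $T$ is finite, then $k\calL$ is derived equivalent to the path algebra of any orientation of $T$, and the wing of $k_\calL$ consists of modules.
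\end{enumerate}
\end{theorem}

\begin{proof}
Take the lattice $\calL$ constructed above. By Lemma~\ref{lattice}, we may prove (1) and (2) for the component of $P_p$ in $D^b(k\calX)$.

If $T$ is finite, then $k\calX$ is the path algebra of an orientation of $T$. Everything except the statement about the wing then follows from \cite[I.5]{Hap}. Let $Y$ lie in a slice through $k_\calL$. There is an equivalence with $D^b(H)$, for a hereditary algebra $H$, that takes this slice to the indecomposable projectives. For $x\in\calL$ write $P_x=N[n]$, where $N$ is an indecomposable $H$-module. Since $\Hom(P_x,k_\calL)\ne0$ and $k_\calL$ is projective over $H$, either $n=0$ and $N$ is projective, or $n=-1$ and $N$ is not projective. In the second case $\Hom_H(N,Y)=0$, because $Y$ is projective over $H$. In both cases
$$\Hom(P_x,Y[i])=\Ext_H^{i-n}(N,Y)=0\qquad\hbox{for }i\ne0.$$
So $Y$ is a $k\calL$-module.

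Now let $T$ be infinite. Assign to $x\in T_0$ the $\tau$-orbit of $Z_x$, and to the $j$th vertex of each ray the $\tau$-orbit of the corresponding object $Y_j$. By Propositions~\ref{triangles} and~\ref{ray}, each middle term has exactly one summand for each neighbor in $T$, and these summands are pairwise nonisomorphic. We thus obtain a covering of translation quivers from $\ZZ T$ onto the component. Since $T$ is a tree, this is the universal covering \cite{Rie}. So the component is $\ZZ T/G$ for a group $G$ of automorphisms acting freely on the vertices.

It remains to show that $G=1$. Write the vertices of $\ZZ T$ as pairs $(x,i)$ with $i\equiv\operatorname{dist}(p,x)\pmod2$, and with arrows $(x,i)\to(y,i+1)$ for adjacent $x,y$. An element $g\in G$ acts by an automorphism of $T$ on the first coordinate and by a translation on the second. The automorphism group of $T$ is finite, because the vertices of valence other than 2 form a finite nonempty set. So some positive power of $g$ is a power of $\tau$, and by Lemma~\ref{positive}(1) it is the identity. The translation is therefore zero, and $g$ preserves the bipartition of $T$. An automorphism of a tree that has finite order and preserves the bipartition fixes a vertex. Hence $g$ fixes a vertex of $\ZZ T$, and $g=1$.
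\end{proof}

\begin{example}
The smallest tree not covered by \cite[Theorem 4.8]{DPW} is $\widetilde D_5$. It is realized by the six-element lattice $C_1\oplus(C_1\sqcup V)\oplus C_1$, where $V=C_1\oplus(C_1\sqcup C_1)$.

For an infinite example, let $T$ have a single branch vertex, from which issue a path with one edge, a path with two edges and an infinite ray. Then $\ZZ T$ is the component of the largest projective for the lattice $C_1\oplus(C_2\sqcup\Sigma)\oplus C_1$, which has 18 elements.
\end{example}

Of the hypotheses in Theorem~\ref{trees}, local finiteness and the presence of a leaf are necessary. We do not know whether the number of branch vertices must also be finite. If it must, then the theorem gives every tree class that occurs for the largest projective of a lattice with more than one element.

\end{document}
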